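# Eigenvalue growth in a K-homology class and the mass of its Chern character

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a compact doubling metric space. We determine which K-homology classes of $X$ are represented by spectral triples that recover the metric and are $p$-summable, for every $p$ above the box dimension. The only obstruction is the mass of the real Chern character. For Ahlfors regular spaces we determine the classes whose triples can recover the metric, the Hausdorff dimension and the Hausdorff measure simultaneously. We also show that finitely summable Fredholm modules over $\mathrm{Lip}(X)$ lift, up to homotopy, to spectral triples with the same weak summability exponent. As a special case we prove, in sharp form, the conjecture of Christensen, Ivan and Schrohe on the Sierpinski gasket.

## 1. Introduction

### The problem and earlier work

A spectral triple gives a space a metric, a dimension, a measure and a K-homology class. Christensen, Ivan and Schrohe [CIS] asked which classes occur when the first three are prescribed.

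On the Sierpinski gasket an odd class is an integer function $f$ on the holes. Let $s_m$ be the sum of $|f|$ over the holes of level $m$. The authors of [CIS] realized the class with the correct metric and dimension when $\limsup s_m^{1/m}\le 3$. They conjectured that this condition is necessary for arbitrary spectral triples. They obtained the Hausdorff measure for a family of classes that is not closed under addition.

The best related results that I know are as follows.

* Triples recovering metric or measure data, without a prescribed class, exist on very general spaces [CI, Pa]. Particular nontrivial classes on fractals appear in [CIL, CGIS].
* For finite complexes, Gong [Go], following Douglas and Voiculescu [DV], classified the Schatten-smooth extensions modulo torsion.
* Finitely summable representatives, bounded or unbounded, have been constructed for several families of algebras [EN, GM, Ge, DGL].
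* Schrohe, Walze and Warzecha [SWW] lift Fredholm modules to spectral triples under growth assumptions, with a loss in the exponent. For general algebras there is no finitely summable lift [Co].
* On sub-Riemannian manifolds, the horizontal Dirac operator and the naive operator of the Rumin complex fail to give spectral triples [Ha, FGM]. The problem of recovering both metric and dimension there is raised in [GG].

We solve the problem of [CIS] for all doubling spaces, in both parities, torsion included.

### Definitions

Throughout, $(X,d)$ is a compact *doubling* metric space with more than one point: every ball is covered by a bounded number of balls of half the radius. Examples are compact subsets of Euclidean spaces and compact Ahlfors regular spaces. Write $K_j(X)=KK^j(C(X),\mathbb C)$ for $j=0,1$. Let $\nu_k$ be the counting measure of a maximal $2^{-k}$-separated subset of $X$.

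A *spectral triple* consists of a unital representation of $C(X)$, a self-adjoint operator $D$ with compact resolvent, and a dense $*$-subalgebra $\mathcal A$. The elements of $\mathcal A$ preserve the domain of $D$ and have bounded commutators with $D$. The triple is graded if $j=0$. Put
$$N_D(\lambda)=\operatorname{Tr}1_{[0,\lambda]}(|D|),\qquad d_D(\xi,\xi')=\sup\{|f(\xi)-f(\xi')|: f\in\mathcal A,\ \|[D,f]\|\le1\}.$$
The triple is

* *$p$-summable* if $\operatorname{Tr}(1+D^2)^{-p/2}<\infty$;
* *compatible* if $d_D$ is bi-Lipschitz equivalent to $d$, **or** if $\mathcal A\supset\mathrm{Lip}(X)$;
* *isometric* if $\mathcal A=\mathrm{Lip}(X)$ and $\|[D,f]\|=\mathrm{Lip}(f)$ for all $f$, so that $d_D=d$.

A *$q$-chain* is a finite real combination of oriented simplices $[\xi_0,\dots,\xi_q]$ with vertices in $X$. The mass measure of $z=\sum z_\sigma\sigma$ is $|z|=\sum_\sigma|z_\sigma|\sum_{\xi\in\sigma}\delta_\xi$.

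A *multiscale $q$-cycle* is a sequence of $q$-cycles $z_k$ and $(q+1)$-chains $b_k$, $k\ge0$, whose simplices have diameter $O(2^{-k})$, such that
$$\partial b_k=z_k-z_{k+1}.$$
Its *mass* is the sequence of measures $m_k=|z_k|+|b_k|$. These are Vietoris cycles with a fixed rate of refinement. Such a cycle represents an element of $\check H^q(X;\mathbb R)^*$, by evaluating Alexander–Spanier cocycles on $z_k$ for large $k$.

For $x\in K_j(X)$, define $\operatorname{ch}x\in\bigoplus_{q\equiv j}\check H^q(X;\mathbb R)^*$ by $\langle\operatorname{ch}x,\operatorname{ch}\alpha\rangle=\langle x,\alpha\rangle$ for $\alpha\in K^j(X)$. A *cycle for $\operatorname{ch}x$* is a choice of a multiscale cycle representing each component. We add their masses.

### Results

**Theorem A.** *Let $x\in K_j(X)$.*

1. *If a compatible triple represents $x$, there is a cycle for $\operatorname{ch}x$ with $m_k(X)\le C\,N_D(C2^k)$ for large $k$.*
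2. *Given any cycle for $\operatorname{ch}x$, there is an isometric triple representing $x$ with*
$$N_D(2^k)\le C\sum_{i\le k+C}\big(m_i(X)+\nu_i(X)\big).$$

*Hence, if $p$ exceeds the upper box dimension of $X$, the following are equivalent:*

* *$x$ has a $p$-summable compatible triple;*
* *$x$ has a $p$-summable isometric triple;*
* *some cycle for $\operatorname{ch}x$ satisfies $\sum_k2^{-kp}m_k(X)<\infty$.*

Now let $X$ be Ahlfors $Q$-regular, $Q>0$, with Hausdorff measure $\mu$. Call a triple *geometric* if $d_D=d$, $N_D(\lambda)=O(\lambda^Q)$, and for some $c>0$
$$\lim_{\Lambda\to\infty}\frac1{\log\Lambda}\operatorname{Tr}\big(f|D|^{-Q}1_{(1,\Lambda]}(|D|)\big)=c\int f\,d\mu\qquad(f\in C(X)).$$
Every Dixmier trace of $f|D|^{-Q}$ then equals $(c/Q)\int f\,d\mu$.

Call a sequence of measures $(m_k)$ *evenly bounded* if $m_k(X)=O(2^{kQ})$ and there is $C$ such that, for all closed $E$ and all $\theta>1$,
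$$\limsup_{K\to\infty}\frac1{(\theta-1)K}\sum_{K<k\le\theta K}2^{-kQ}m_k(E)\le C\mu(E).$$

**Theorem B.** *A class $x$ has a geometric triple if and only if some cycle for $\operatorname{ch}x$ has evenly bounded mass. The triple can be chosen isometric. These classes form a subgroup, which contains every class with zero index pairing.*

**Theorem C.** *For every compact doubling $X$ and every $p>0$, the following are equivalent.*

1. *$x$ is represented by a Fredholm module with $F=F^*$, $F^2-1$ of finite rank, and $[F,f]\in\mathcal L^{p,\infty}$ for all $f\in\mathrm{Lip}(X)$.*
2. *$x$ is represented by an isometric triple with $N_D(\lambda)=O(\lambda^p)$.*

On the gasket, each vertex $\xi$ of a hole $h$ lies on the boundary of exactly one other complementary component $h'$. Set $f=0$ on the unbounded component. Let $J_k=\sum|f(h)-f(h')|\,\delta_\xi$, summed over the vertices of the holes of level at most $k$.

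**Theorem D.** *Give the gasket its geodesic metric, and let $p>\log3/\log2$. The class $f$ has a $p$-summable triple inducing this metric if and only if $\sum_m2^{-mp}s_m<\infty$. In particular, the conjecture of [CIS] holds.*

*The class has a geometric triple if and only if $(J_k)$ is evenly bounded. This holds for every bounded $f$.*

**Theorem E.**

1. *Let $X\subset\mathbb C$ be compact and $\max(1,\overline{\dim}_BX)<p<2$. A class $x\in K_1(X)$ has a $p$-summable compatible triple if and only if its index function $g(y)=\langle x,[z-y]\rangle$ lies in the Sobolev space $W^{2-p,1}(\mathbb R^2)$.*
2. *On a closed connected equiregular sub-Riemannian manifold with its Carnot–Carathéodory metric, every K-homology class has an isometric geometric triple.*

Below the box dimension the Chern character is not the only obstruction; see the remark ending Section 7.

### Method

We pass through the Alexander dual of $x$ (compare [KKS]), a unitary-valued function $u$ on the complement of $X$. The local rank of $u-1$ turns out to measure both the number of eigenvalues and the mass.

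Section 3 localizes the argument of Vafa and Witten [VW], using an operator related to the spectral localizer [LS]. Section 5 shows that every K-theory class on a complex has a uniformly Lipschitz representative whose matrix size is linear in its Chern character. This adds size control to a theorem of Wang, Xie and Yu [WXY], and it uses the cochain rounding of [CDMW]. Section 6 uses the coarse index construction to turn $u$ into an invertible band matrix, and then into a spectral triple.

## 2. Conventions and standard tools

The constant $C$ may depend on the given data, but never on the scale or the location. We ignore signs that depend only on degrees, since no statement is affected by them.

Call $x$ *reduced* if $j=1$, or if $j=0$ and $\langle x,1\rangle=0$. Adding a multiple of the class of a point changes a module by a finite-dimensional summand and the masses by a bounded amount. So it suffices to treat reduced classes, and in Sections 3–7 we do so.

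### The complement

By Assouad's theorem [As] we may assume $X\subset\mathbb R^{n-1}$ and $d(\xi,\xi')\asymp|\xi-\xi'|^\beta$ with $\beta=2$. When $d$ is bi-Lipschitz to a Euclidean metric we take $\beta=1$. Choose $n\equiv j\pmod 2$. Write points of $\mathbb R^n$ as $(y,t)$, place $X$ in $\{t=0\}$, and put
$$U=\mathbb R^n\setminus X,\qquad \Gamma=\{(y,t):0<t\le1,\ \operatorname{dist}(y,X)\le t\},\qquad t_k=2^{-k/\beta}.$$

Subdividing the Whitney cubes gives a triangulation $Y$ of $U$. It has bounded degree and finitely many similarity types of simplices, and the size of a simplex is comparable to its distance from $X$.

For a vertex $v$, let $\mathrm{St}_v$ be its closed star and $\lambda_v$ its barycentric coordinate. Let $r_v=\operatorname{dist}(v,X)$, and let $\xi_v\in X$ be a nearest point. The *level* of $v$ is $k(v)=\max(0,\lfloor-\beta\log_2r_v\rfloor)$. We use two elementary facts.

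* Neighbouring vertices satisfy $|k(v)-k(v')|\le C$ and $d(\xi_v,\xi_{v'})\le C2^{-k(v)}$.
* For $k\ge1$, boundedly many vertices of level $k$ have $\xi_v$ in a given $d$-ball of radius $O(2^{-k})$.

Let $E^r$ denote the closed $r$-neighbourhood of $E$ in $(X,d)$. For sequences of measures on $X$, write $a\preceq b$ if, for some $C$, all closed $E$ and all large $k$,
$$a_k(E)\le C\sum_{|i-k|\le C}b_i\big(E^{C2^{-k}}\big).$$
This relation is transitive.

### Dual unitaries

A continuous map $u$ from $U$ to the unitaries in $1+\mathcal K$ defines a class in the representable group $K^1(U)=[U,\mathbf U(\infty)]$. A continuous self-adjoint family $A$ with $A^2-1$ compact represents the class of $-e^{i\pi A}$.

Let $[U]$ be the Dirac class. Let $\partial:KK^{j+1}(C_0(U),\mathbb C)\to K_j(X)$ be the boundary map of the ideal $C_0(U)\subset C_0(\mathbb R^n)$. We say that $u$ is *dual to $x$* if
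$$\partial([u]\cap[U])=\pm x .$$

Suppose $u$ is dual to $x$. Let $\eta$ be a closed $q$-form near $X$, with $q\equiv j$, and let $\vartheta$ be a cutoff equal to $1$ near $X$. Adjointness of the boundary maps and the index theorem give
$$\langle\operatorname{ch}x,\eta\rangle=\pm\int_Ud(\vartheta\eta)\wedge\operatorname{ch}_l(u),\qquad l=n-1-q.\tag{1}$$
For $l\ge1$ the classes $d(\vartheta\eta)$ exhaust $H_c^{n-l}(U)$, because $H_c^{n-l}(\mathbb R^n)=0$. So (1) determines $\operatorname{ch}_l(u)\in H^l(U;\mathbb R)$. A multiscale cycle pairs with $\eta$ as $\int_{z_k}\eta$ for large $k$, the simplices being taken affine.

Call $u$ *admissible* if it equals $1$ outside a bounded set, is $C/r_v$-Lipschitz on each $\mathrm{St}_v$ in operator norm, and satisfies
$$w(v):=\sup_{\mathrm{St}_v}\operatorname{rank}(u-1)<\infty .$$
Its *rank measures* are $w_k=\sum_{k(v)=k}w(v)\,\delta_{\xi_v}$.

### A product formula

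Let $A$ and $F$ be self-adjoint contractions, and set $\psi=(1-A^2)^{1/4}$. Define
$$A\#F=\mathsf A+\psi\,\mathsf F\,\psi .$$
Here $(\mathsf A,\mathsf F)$ is

* $(\gamma A,F)$ if only $F$ is graded;
* $(A,\gamma F)$ if only $A$ is graded;
* $(A\otimes\sigma_1,F\otimes\sigma_2)$, graded by the Pauli matrix $\sigma_3$, if neither is graded.

In the first two cases the grading $\gamma$ commutes with the other operator, and the result is ungraded.

We use this when $A$ is a multiplication operator representing a K-theory class and $F$ is a Fredholm module. Then $A\#F$ represents the Kasparov product, provided it commutes modulo compacts with the algebra acting on the left [Bl, Proposition 18.10.1].

Expanding the square, and using $\psi[A,F]\psi=[\psi A,F]\psi-[\psi,F]A\psi$, gives
$$(A\#F)^2=1-\Theta+R,\qquad\Theta=\psi^2(1-F^2)\psi^2\ge0.\tag{2}$$
The operator $R$ is a sum of four terms. Each is a product of contractions with one factor $[F,\psi]$ or $[F,\psi A]$.

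Finally, if $\varphi'\in C_c^\infty(\mathbb R)$, Fourier inversion shows that $S\mapsto\varphi(S)$ is smooth and Lipschitz on bounded self-adjoint operators. It also gives
$$\|[\varphi(S),T]\|\le C_\varphi\|[S,T]\|,\tag{3}$$
where one of $S,T$ may be the unbounded operator $D$. Fix a smooth odd nondecreasing function $\chi$ equal to $1$ on $[1,\infty)$.

## 3. From operators to unitaries

A triple with the right Connes metric need not have bounded commutators with all Lipschitz functions. The next lemma supplies enough functions. Let $D$ be compatible, or let $D=0$, and put $\Lambda(f)=\mathrm{Lip}(f)+\|[D,f]\|$.

**Lemma 3.1.** *Let $h$ be smooth and supported in the unit ball of $\mathbb R^{n-1}$, with $|h|\le1$. Let $\eta>0$. For all $y$ and $0<t\le1$ there is $\tilde h\in C(X)$, supported in $\{|\xi-y|\le2t\}$, such that*
$$|\tilde h|\le1,\qquad\sup_{\xi\in X}\big|\tilde h(\xi)-h\big(\tfrac{\xi-y}t\big)\big|\le\eta,\qquad\Lambda(\tilde h)\le C_{h,\eta}\,t^{-\beta}.$$

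*Proof.* For $\xi\ne\xi'$ put $s=d(\xi,\xi')$. There is a real $f$ with $f(\xi)=0$, $f(\xi')=s$ and $\Lambda(f)\le C$. If $d_D\asymp d$, this follows from the definition of $d_D$. Otherwise take $f=d(\xi,\cdot)$ and use the closed graph theorem.

Compose $f/s$ with a fixed smooth cutoff and use (3). For a fixed $\kappa>0$, this gives a function $0\le g_{\xi'}\le1$ that equals $1$ on $B(\xi,\kappa s)$, equals $0$ on $B(\xi',\kappa s)$, and has $\Lambda(g_{\xi'})\le C/s$.

Given $r>0$, put $s_i=2^ir/\kappa$ for $i\ge0$. Cover each annulus $\{s_i\le d(\xi,\cdot)<2s_i\}$ by boundedly many balls $B(\xi',\kappa s_i)$ centred in it. Let $g$ be the finite product of all the corresponding $g_{\xi'}$. Then $g=1$ on $B(\xi,r)$ and $g=0$ off $B(\xi,r/\kappa)$. By the Leibniz rule, $\Lambda(g)\le C\sum_is_i^{-1}\le C/r$.

Now take $r=\tau t^\beta$ with $\tau$ small. Cover $X\cap\{|\xi-y|\le t\}$ by at most $C_\tau$ balls $B(\xi_i,r)$ centred in it, with bump functions $g_i$ as above. Put
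$$p_i=g_i\prod_{i'<i}(1-g_{i'}),\qquad\tilde h=\sum_ih\big(\tfrac{\xi_i-y}t\big)p_i .$$
We have $\sum p_i\le1$, with equality on the covered set. So the error is $O(\tau^{1/\beta})$. The other bounds follow once $\tau$ is fixed. ∎

The lemma applies equally to matrix-valued $h$. For a triple, define the local eigenvalue count
$$e_k(E)=\operatorname{Tr}\big(1_E\,1_{[0,2^k]}(|D|)\big).$$

**Proposition 3.2.** *Every reduced $x$ has a dual unitary $u$ equal to $1$ outside a bounded set. It can be chosen admissible, with the stated bound, in each of these cases:*

1. *$x$ has a compatible triple; then $w\preceq e$.*
2. *$x$ has a module as in Theorem C(1); then $w_k(X)=O(2^{kp})$.*

*In the region $t\le1$, the map $u$ is smooth and $u-1$ is supported in $\Gamma$.*

*Proof.* **Construction.** In case 1 put $F_t=\chi(\varepsilon t^\beta D)$, with $\varepsilon$ chosen below. Otherwise let $F_t=F$ be a self-adjoint contraction representing $x$. In case 2 we take the sign of the given operator, which is a finite-rank perturbation of it.

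Choose a smooth $\psi_0:\mathbb R^{n-1}\to[0,1]$, supported in the unit ball, equal to $(1-|s|^2)^{1/4}$ near $0$, and less than $1$ away from $0$. Then $a(s)=(1-\psi_0^4)^{1/2}s/|s|$ is smooth. Let $c$ be Clifford multiplication on the spinors of $\mathbb R^{n-1}$. For $0<t\le1$ consider the following matrix function of $\xi\in X$:
$$A=c\big(a(\tfrac{\xi-y}t)\big),\qquad\text{for which}\qquad\psi=\psi_0(\tfrac{\xi-y}t).$$
Put
$$L(y,t)=A\#F_t,\qquad u=-\exp\big(i\pi\chi(2L)\big).$$

The family $L$ is ungraded and smooth, and $\|dL\|\le C/t$. By (2), $L^2-1$ is compact and vanishes off $\Gamma$. So $u-1$ is supported in $\Gamma$, and $\|du\|\le C/t$. Extend $u$ by $1$ to $U\cap\{t\le0\}$.

The class of $u(\cdot,1)$ in $K_c^1(\mathbb R^{n-1})$ vanishes. For $j=1$ the group is zero, and for $j=0$ the class is $\pm\langle x,1\rangle$ times the Bott class. Extend $u$ over $1\le t\le2$ by a compactly supported null-homotopy, and by $1$ above. We may take the null-homotopy Lipschitz and of bounded rank: first join $u(\cdot,1)$ to a nearby map into some $\mathbf U(N)$, by linear interpolation and polar decomposition.

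**Duality.** Put $O=\mathbb R^{n-1}\times(0,1)$ and $U_1=U\cap\{t<1\}$. By naturality, $\partial$ may be computed after restriction to $U_1$.

The function $A$ on $O\times X$ defines a class $\mathfrak b\in KK^{n-1}(C_0(U_1),C_0(O\times X))$, where $f$ acts as $f(y,t)$. Since $F_t-F_1$ is compact, $L$ represents the product of $\mathfrak b$ with $x$ over $C(X)$. Therefore
$$[u]\cap[U_1]=\pm\,\mathfrak b\otimes([O]\times x).$$

Deform the left action through $f(\xi+s(y-\xi),t)$, $0\le s\le1$. This is a homotopy of Kasparov modules, because $1-A^2$ is supported in $\{|\xi-y|\le t\}$. Then deform $A$ to $c(a(-y))$ by translation and dilation in $y$.

The result is the product of the Bott class of $\mathbb R^{n-1}$ with $\iota^*$, where $\iota:X\times(0,1)\to U_1$ is the proper inclusion. By Bott periodicity, $[u]\cap[U_1]=\pm\iota_*(x\times[(0,1)])$. The boundary of this class is $\pm x$.

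**Ranks.** In (2), replace $\psi$ and $\psi A$ inside the commutators by their approximants from Lemma 3.1, with $\eta=1/32$. This changes $R$ into an operator $\tilde R$ with $\|R-\tilde R\|\le1/4$.

The rank of $u-1$ is at most the number of eigenvalues of $L$ in $[-\frac12,\frac12]$. By (2), each corresponding unit eigenvector $\zeta$ satisfies
$$\langle\Theta\zeta,\zeta\rangle+|\langle\tilde R\zeta,\zeta\rangle|\ge\tfrac12.\tag{4}$$

In case 1, (3) gives $\|\tilde R\|\le C\varepsilon$. Fix $\varepsilon$ so that this is at most $1/4$. Summing (4) over an orthonormal family gives
$$\operatorname{rank}(u(y,t)-1)\le4\operatorname{Tr}\Theta\le C\operatorname{Tr}\big(1_{\{|\xi-y|\le t\}}\,1_{[0,\,\varepsilon^{-1}t^{-\beta}]}(|D|)\big).$$
Bounded overlap at each level now gives $w\preceq e$.

In case 2, fix $s>\max(p,2)$. Then (4) gives
$$\operatorname{rank}(u-1)\le4\operatorname{Tr}\Theta+4^s\|\tilde R\|_s^s .$$
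Fix a large $k$. For each $v$ of level $k$ with $w(v)>0$, choose a point $(y_v,t_v)\in\mathrm{St}_v$ where the rank equals $w(v)$. Split these vertices into boundedly many families, in each of which the sets $\{|\xi-y_v|\le2t_v\}$ are disjoint. Work in one family, and let $P_v$ be the spectral projections of these sets.

The terms $\operatorname{Tr}\Theta$ have bounded sum, because $1-F^2$ has finite rank. It remains to bound $\sum_v\|T_v\|_s^s$, where $T_v=[F,f_v]$ and $f_v$ is the real or imaginary part of an entry of an approximant.

The operator $T_v$ is skew-adjoint and $(1-P_v)T_v(1-P_v)=0$. Hence $\|T_v\|_s\le2\|T_vP_v\|_s$. Let $f=\sum\pm f_v$ with independent random signs, and put
$$Z=\sum_v T_v^*T_v=\mathbb E\,|[F,f]|^2 .$$
Pinching and convexity give
$$\sum_v\|T_vP_v\|_s^s\le\sum_v\|P_vZP_v\|_{s/2}^{s/2}\le\|Z\|_{s/2}^{s/2}\le\mathbb E\,\|[F,f]\|_s^s .$$
Here $|f|\le1$ and $\mathrm{Lip}(f)\le C2^k$. By the closed graph theorem, the $i$-th singular value of $[F,f]$ is at most $\min(2,C2^ki^{-1/p})$. So the right side is $O(2^{kp})$. ∎

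## 4. From unitaries to cycles

**Lemma 4.1.** *Let $\omega$ be a smooth closed real $l$-form on $\mathbb R^{n-1}\times(0,1]$, supported in $\Gamma$, and let $q=n-1-l\ge0$. The class*
$$\eta\longmapsto\int_{\mathbb R^{n-1}\times\{t\}}\eta\wedge\omega\qquad(t\text{ small})$$
*is represented by a multiscale $q$-cycle with*
$$m\preceq\Big(\sum_{k(v)=k}r_v^{\,l}\,\sup_{\mathrm{St}_v}|\omega|\;\delta_{\xi_v}\Big)_k .$$

*Proof.* For an alternating function $\alpha$ on $X^{i+1}$, let
$$\tilde\alpha=\sum_{v_0,\dots,v_i}\alpha(\xi_{v_0},\dots,\xi_{v_i})\,\lambda_{v_0}\,d\lambda_{v_1}\wedge\dots\wedge d\lambda_{v_i}$$
be its Whitney form. Since $\sum\lambda_v=1$, the map $\alpha\mapsto\tilde\alpha$ takes the coboundary to $d$. Define finite chains by
$$\alpha(z_k)=\int_{t=t_k}\tilde\alpha\wedge\omega,\qquad\alpha(b_k)=\pm\int_{t_{k+1}\le t\le t_k}\tilde\alpha\wedge\omega.\tag{5}$$
Stokes' theorem gives $\partial z_k=0$ and $\partial b_k=z_k-z_{k+1}$.

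Only simplices of $Y$ whose vertices have level $k+O(1)$ contribute. Each contributes a coefficient of size at most $Cr_{v_0}^{\,l}\sup_{\mathrm{St}_{v_0}}|\omega|$. This gives the diameter and mass bounds.

Finally, let $\alpha$ be integration of a closed form $\eta$ over affine simplices. By the de Rham–Whitney theorem, near $X$ the form $\tilde\alpha$ is cohomologous to the pullback of $\eta$ by the map $\sum_v\lambda_v\xi_v$. This map is linearly homotopic to the inclusion, within the domain of $\eta$. So $\int_{z_k}\eta=\int_{t=t_k}\eta\wedge\omega$ for large $k$. ∎

For odd $l$, let $\Omega_l$ be the multiple of $\operatorname{Tr}(u^{-1}du)^l$ representing $\operatorname{ch}_l$. By Bott's theorem, integration of $\Omega_l$ is an isomorphism $\pi_l(\mathbf U(\infty))\to\mathbb Z$.

Suppose $u$ is $M$-Lipschitz and $\operatorname{rank}(u-1)\le N$. Then its partial derivatives have rank at most $2N$, so
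$$|u^*\Omega_l|\le C_lNM^l.\tag{6}$$

**Corollary 4.2.** *If a compatible triple represents $x$, some cycle for $\operatorname{ch}x$ has $m\preceq e$.*

*Proof.* Take $u$ from Proposition 3.2(1), and apply Lemma 4.1 to $\omega=u^*\Omega_l$. In (1), choose $\vartheta$ to depend only on $t$ inside $\Gamma$. This shows that the class in the lemma is, up to sign, the degree $n-1-l$ part of $\operatorname{ch}x$. By (6), $m\preceq w\preceq e$. ∎

## 5. From cycles to unitaries

Simplices carry the standard metric here, and unitary groups carry the operator norm.

**Lemma 5.1.** *For all $l\ge1$ and $M$ there is an integer $C$ with the following property for every $N$. Let $u:\Delta^l\to\mathbf U(\infty)$ be Lipschitz. Suppose $u|_{\partial\Delta^l}$ is $M$-Lipschitz with values in $\mathbf U(N)$. If $l$ is odd, suppose also that $|\int u^*\Omega_l|\le MN$. Then $u$ is homotopic, relative to the boundary, to a $C$-Lipschitz map into $\mathbf U(CN)$.*

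*Proof.* Suppose $(u_i,N_i)$ is a counterexample for $C=i$. Let $B=\prod_iM_{N_i}(\mathbb C)$ be the algebra of bounded sequences. It is a von Neumann algebra, so $K_1(B)=0$. Projections over $B$ are classified by their sequences of ranks, so
$$K_0(B)=\{(a_i)\in\mathbb Z^{\mathbb N}:a_i=O(N_i)\}.$$
Bott periodicity gives $\pi_s(\mathbf U_\infty(B))=K_{s+1}(B)$, naturally in $B$. Hence the coordinate map
$$\pi_s(\mathbf U_\infty(B))\to\prod_i\pi_s(\mathbf U(\infty))$$
is injective. For odd $s$ its image consists of the sequences that are $O(N_i)$.

The boundary values of the $u_i$ form one Lipschitz map $\partial\Delta^l\to\mathbf U(B)$. Each coordinate is null-homotopic, so this map extends to $v:\Delta^l\to\mathbf U_r(B)$ for some $r$. By approximation and polar decomposition we may take $v$ Lipschitz. Its coordinates $v_i:\Delta^l\to\mathbf U(rN_i)$ are then uniformly Lipschitz.

If $l$ is even, then $\pi_l(\mathbf U(\infty))=0$, so $v_i\simeq u_i$ relative to the boundary.

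If $l$ is odd, the difference class is $\int u_i^*\Omega_l-\int v_i^*\Omega_l$, which is $O(N_i)$ by (6). This sequence is realized by a Lipschitz map $v':(\Delta^l,\partial\Delta^l)\to(\mathbf U_{r'}(B),1)$. After replacing $v$ by $v\oplus v'$, we again have $v_i\simeq u_i$ relative to the boundary.

In both cases we reach a contradiction for large $i$. ∎

**Theorem 5.2.** *Let $Y$ be a locally finite simplicial complex of dimension $n$. Let $c$ be a real simplicial cocycle, with components in odd degrees, representing the Chern character of a class in $K^1(Y)$. Then the class has a representative that is $C_n$-Lipschitz on each simplex $\sigma$ and maps $\sigma$ into $\mathbf U(N_\sigma)$, where*
$$N_\sigma\le C_n\big(1+\max_{\tau\subseteq\sigma}|c(\tau)|\big).$$

*Proof.* All maps and homotopies may be taken Lipschitz on each simplex. Start with a representative $u$ equal to $1$ on the vertices. Suppose the required bounds hold on the $(l-1)$-skeleton. We obtain them on the $l$-skeleton without changing $u$ on the $(l-1)$-skeleton.

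If $l$ is even, apply Lemma 5.1 to each $l$-simplex and extend the homotopy to $Y$.

If $l$ is odd, consider the cocycle $a(\sigma)=\int_\sigma u^*\Omega_l$. It equals $c+\partial^*b$ in degree $l$, for some real $(l-1)$-cochain $b$. Choose an integer cochain $b'$ with $|b-b'|\le1$.

Take a homotopy from $u|_{Y^{(l-1)}}$ to itself, constant on $Y^{(l-2)}$, that differs from the constant homotopy on each $\tau\times[0,1]$ by $\pm b'(\tau)\in\pi_l(\mathbf U(\infty))$. Extend it to $Y$. By Stokes' theorem on $\sigma\times[0,1]$, with the appropriate sign, the new map has cocycle
$$a-\partial^*b'=c+\partial^*(b-b').$$
Its value on $\sigma$ has modulus at most $|c(\sigma)|+l+1$. Now Lemma 5.1 applies to each $l$-simplex.

The induction ends after $n$ steps. ∎

**Proposition 5.3.** *If a cycle for $\operatorname{ch}x$ has mass $m$, then $x$ has an admissible dual unitary with $w\preceq m+\nu$.*

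*Proof.* Let $u_0$ be a dual unitary from Proposition 3.2. We construct a small cocycle for each $\operatorname{ch}_l(u_0)$. For $l=n$ take zero, since $H^n(U;\mathbb R)=0$. Otherwise let $(z_k,b_k)$ be the given cycle in degree $q=n-1-l$.

Put $\iota_k(\xi)=(\xi,t_k)$. Let $P_k$ be the prism operator, so that $\partial P_kz=\iota_kz-\iota_{k+1}z$ on cycles. Form the affine chain
$$Z=\sum_{k\ge0}(\iota_kb_k+P_kz_{k+1})-\operatorname{cone}(\iota_0z_0),$$
with the cone taken inside $\{t=1\}$. When $q=0$, the cone has the required boundary because $x$ is reduced.

Then $Z$ is a locally finite $(q+1)$-cycle in $U$. Its partial sums have boundary $-\iota_kz_k$, so
$$\int_Zd(\vartheta\eta)=-\langle\operatorname{ch}x,\eta\rangle .$$
By (1), $\pm Z$ is Poincaré dual to $\operatorname{ch}_l(u_0)$.

Move each vertex at height $t_k$ by less than $t_k/10$, so that $Z$ is in general position with respect to $Y$. The intersection numbers $c(\sigma)=\pm Z\cdot\sigma$ then form a cocycle representing $\operatorname{ch}_l(u_0)$.

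Two affine simplices of complementary dimensions in general position meet at most once. The simplices in the $k$-th term of $Z$ lie at height comparable to $t_k$, within $Ct_k$ of the points of $X$ that define them. Hence, for $\sigma\subset\mathrm{St}_v$ with $k(v)$ large,
$$|c(\sigma)|\le C\sum_{|i-k(v)|\le C}m_i\big(B(\xi_v,C2^{-k(v)})\big).$$

Theorem 5.2 now gives $u\simeq u_0$ with the required Lipschitz bounds and with $w\preceq m+\nu$. On a large sphere $u_0=1$, so $u$ is null-homotopic there. Redefine $u$ outside that sphere, using a Lipschitz null-homotopy followed by the constant $1$. This does not change its class, because $U$ deformation retracts onto its part inside the sphere. ∎

## 6. From unitaries to spectral triples

A bounded operator on a direct sum indexed by the vertices of $Y$ is a *band operator* if its $(v,v')$ entry vanishes whenever $v$ and $v'$ are more than a fixed number of edges apart.

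**Proposition 6.1.** *Let $u$ be admissible and dual to $x$. Then there are finite-dimensional spaces $V_v$, zero for $v$ outside a bounded set, and an invertible self-adjoint band operator $T$ on $V=\bigoplus V_v$, such that:*

* *$(\pi,\operatorname{sgn}T)$ represents $x$, where $\pi(f)=f(\xi_v)$ on $V_v$;*
* *the measures $\tilde w_k=\sum_{k(v)=k}\dim V_v\,\delta_{\xi_v}$ satisfy $\tilde w\preceq w$.*

*If $j=0$, the spaces $V_v$ are graded and $T$ is odd.*

*Proof.* **Step 1: a module for $[u]\cap[U]$.** Choose a smooth loop $G(z)$, $z\in S^1$, of self-adjoint contractions on $\ell^2$, of spectral flow one, such that
$$1-G(z)^2=g(z)^4p_0 .$$
Here $p_0$ is a fixed projection of rank one, $g\ge0$ is smooth, and $g(1)=0$. To construct it, start from a symmetry with two infinite-dimensional eigenspaces. Move one eigenvalue from $-1$ to $1$ along $\tanh(\tan s)$, and return through symmetries.

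Put $A=G(u)=\sum_iG_i\otimes u^i$, where the $G_i$ are the Fourier coefficients of $G$. This family represents $[u]$, and $\psi=p_0\otimes g(u)$. On $\mathrm{St}_v$, both $\psi$ and $\psi A$ are $C/r_v$-Lipschitz and have rank at most $w(v)$.

Let $\Phi$ be the sign of the Dirac operator of $\mathbb R^n$. It is a symmetry, it is invariant under translations and dilations, and it commutes with $C_0(\mathbb R^n)$ modulo compacts. Put
$$\phi_v=\lambda_v\Big/\Big(\sum_{v'}\lambda_{v'}^2\Big)^{1/2},\qquad\Phi'=\sum_v\phi_v\Phi\phi_v,\qquad W=A\#\Phi'.$$
The contraction $\Phi'$ is a locally compact perturbation of $\Phi$ over $U$. Hence $W$ represents $[u]\cap[U]$.

Choose a Borel partition $U=\bigsqcup U_v$ with $U_v\subset\mathrm{St}_v$. It decomposes the Hilbert space of $W$ as $\bigoplus\mathcal H_v$, and $W$ is a band operator.

**Step 2: rank control.** Let $\mathcal J_0$ consist of the band operators $Z$ such that, for some $b$,
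$$\operatorname{rank}Z_{vv'}\le b\sum_{v''\text{ within }b\text{ edges of }v}w(v'')\qquad\text{for all }v,v'.$$
This is a $*$-ideal in the algebra of band operators. Let $\mathcal J$ be its norm closure. We claim that $W^2-1\in\mathcal J$.

We use two approximations. Fix $\eta>0$.

(a) Let $h$ be a scalar function that is supported in a ball of radius $Mr$ and is $M/r$-Lipschitz. Then $[\Phi,h]$ is within $\eta$ of an operator of rank at most $C_{M,\eta}$. Indeed, after translation and dilation such functions form a compact subset of $C_0(\mathbb R^n)$. Their commutators with $\Phi$ therefore form a compact set of compact operators.

(b) Let $\Psi$ be $\psi$ or $\psi A$. Using a partition of unity, $\Psi|_{\mathrm{St}_v}$ is within $\eta$ of a sum of at most $C_\eta$ terms $h_i\otimes\Psi(p_i)$. Here $p_i\in\mathrm{St}_v$, and $h_i$ is as in (a) with $r=r_v$ and $M=C_\eta$.

Now
$$[\Phi',\Psi]=\sum_v\phi_v[\Phi,\Psi]\phi_v,\qquad(\Phi'^2-1)\psi=\sum_{v',v}\phi_{v'}[\Phi,\phi_{v'}\phi_v]\Phi\phi_v\psi .$$
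By (b) and then (a), each summand is within $C\eta$ of an operator of rank at most $C_\eta w(v)$, supported in the same stars. By bounded overlap, the errors add up to an operator of norm at most $C\eta$. So both sums lie in $\mathcal J$, and (2) proves the claim.

We also need $[W,f]$ to be compact for every $f\in C_0(\mathbb R^n)$. Up to a constant unitary factor, this commutator is $\sum_v\psi\phi_v[\Phi,f]\phi_v\psi$. Each term is compact, by (b). Only vertices in a bounded set contribute. The norms of the terms are bounded by twice the oscillation of $f$ on $\mathrm{St}_v$, so they tend to zero. Bounded overlap gives compactness of the sum.

**Step 3: the boundary.** We use Paschke duality in the following form [HR, Chapter 5 and §§8.4–8.5]. For a representation $\sigma$ of $C_0(\mathbb R^n)$, let $\mathfrak D_\sigma$ be the algebra of operators commuting with it modulo compacts. Let $\mathfrak I_\sigma$ be the ideal of those $Z$ for which $Z\sigma(f)$ is compact for all $f\in C_0(U)$. There are natural maps
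$$K_j(\mathfrak D_\sigma/\mathfrak I_\sigma)\to KK^{j+1}(C_0(U),\mathbb C),\qquad K_{j+1}(\mathfrak I_\sigma)\to K_j(X).$$
They are compatible with adding summands to $\sigma$, and they intertwine the K-theory connecting map with $\partial$. The first sends a projection or unitary to the corresponding Fredholm module. So does the second when $\sigma$ factors through $C(X)$.

Let $\sigma$ be the multiplication representation. Then $\mathcal J\subset\mathfrak I_\sigma$ and $W\in\mathfrak D_\sigma$. By Step 2, the connecting map sends $[W]$ to the image of a class in $K_{j+1}(\mathcal J)$. Put $\Xi=-e^{i\pi W}\in1+\mathcal J$. Up to sign, this class is $[\Xi]$ if $j=0$. If $j=1$ it is $[\frac{1+\gamma\Xi}2]-[\frac{1+\gamma}2]$, where $\gamma$ is the grading of $W$.

Let $\pi(f)=f(\xi_v)$ on $\mathcal H_v$. For $Z\in\mathcal J$, the operator $Z(\sigma(f)-\pi(f))$ is compact, by uniform continuity of $f$. So $M_2(\mathcal J)\subset\mathfrak I_{\sigma\oplus\pi}$. The two corner embeddings of $\mathcal J$ are homotopic by rotation. We may therefore replace $\sigma$ by $\pi$.

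It follows that $\pm x$ is represented by $\pi$, doubled if $j=0$, together with the symmetry
$$T_0=\begin{pmatrix}0&\Xi^*\\ \Xi&0\end{pmatrix}\quad(j=0),\qquad T_0=\gamma\Xi\quad(j=1).$$

**Step 4: truncation.** Let $S$ be the constant symmetry obtained from $T_0$ by setting $\Xi=1$. Choose a self-adjoint $Z$ with entries in $\mathcal J_0$, odd if $j=0$, such that $\|T_0-S-Z\|<1/2$. Then $S+Z$ is invertible, and its sign is operator homotopic to $T_0$.

Let $V_v$ be the smallest subspace that contains the ranges of all $Z_{vv'}$ and is invariant under $S$ and, if $j=0$, under the grading. Then $\tilde w\preceq w$. The space $V$ reduces both $\pi$ and $S+Z$. On $V^\perp$ the operator equals $S$, which gives a degenerate module. Let $T$ be the restriction of $S+Z$ to $V$, reversing its sign or its grading if necessary. ∎

**Proposition 6.2.** *In the situation of Proposition 6.1, $x$ has an isometric triple such that, for $k\ge1$,*
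$$N_D(2^k)\le Ck+2\sum_{i\le k+C}\tilde w_i(X).\tag{7}$$
*Moreover, for every closed $E$ and every $r>0$, with $C$ independent of both,*
$$e_k(E)-e_{k-1}(E)\le Ck+2\sum_{i\le k+C}\tilde w_i(E^r)+o\big(N_D(2^k)\big).\tag{8}$$

*Proof.* **The operator.** Let $\rho=2^{-k(v)}$ on $V_v$. This is a compact operator. Put
$$K=\rho^{1/2}T^{-1}\rho^{1/2},\qquad D=K^{-1}.$$
Since $K$ is compact, self-adjoint and injective, $D$ is self-adjoint with compact resolvent.

For Lipschitz $f$, the band matrix $B_f=\rho^{-1/2}[T,f]\rho^{-1/2}$ has entries
$$2^{(k(v)+k(v'))/2}\big(f(\xi_{v'})-f(\xi_v)\big)T_{vv'} .$$
So $\|B_f\|\le C\,\mathrm{Lip}(f)$. Rescale $T$ to make this constant $1$. The identity $fK=Kf+KB_fK$ shows that $f$ preserves the domain of $D$ and that $[D,f]=B_f$.

**Its class.** For $0\le s\le1$, define $K_s$ and $B_{f,s}$ using $\max(\rho,s)$ in place of $\rho$. The operators $K_s$ are injective and norm continuous in $s$, so $\operatorname{sgn}K_s$ is strongly continuous. This path joins $\operatorname{sgn}D$ to $\operatorname{sgn}T$. We have
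$$[\operatorname{sgn}K_s,f]=\frac1\pi\int_{\mathbb R}(1+i\lambda K_s)^{-1}[K_s,f](1+i\lambda K_s)^{-1}\,d\lambda.\tag{9}$$
The integrand is compact, because $[T,f]$ is compact, and it is norm continuous in $s$. Also $[K_s,f]=-K_sB_{f,s}K_s$ with $B_{f,s}$ uniformly bounded. So the integrand has norm at most $C_f\min(1,\lambda^{-2})$. Thus the commutator is compact and norm continuous in $s$, and the path is a homotopy of Kasparov modules.

**Counting eigenvalues.** We have
$$|\langle K\zeta,\zeta\rangle|\le\|T^{-1}\|\,\langle\rho\zeta,\zeta\rangle.\tag{10}$$
The min–max principle, applied to $K$ and to $-K$, gives (7).

For (8), choose a Lipschitz $f$ with $1_E\le f\le1_{E^r}$, and fix $\eta>0$. Put $\lambda=2^{k-1}$ and $\Pi=1_{(\lambda,2\lambda]}(D)$. Let $\mathcal V$ be the spectral subspace of $\Pi f^2\Pi$ for $[\eta,1]$. Then
$$\operatorname{Tr}(1_E\Pi)\le\eta N_D(2^k)+\dim\mathcal V .$$

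Let $\zeta\in\mathcal V$. Apply (3) to a smooth cutoff of $D/\lambda$. It shows that the component of $f\zeta$ outside the spectral interval $[\lambda/2,3\lambda]$ has norm at most $C_f\|\zeta\|/\lambda$. Since $\|f\zeta\|^2\ge\eta\|\zeta\|^2$, for large $\lambda$ we get
$$\langle Kf\zeta,f\zeta\rangle\ge\frac{\|f\zeta\|^2}{3\lambda}-\frac{C_f\|\zeta\|^2}{\lambda^2}\ge\frac{\|f\zeta\|^2}{4\lambda}.$$
Multiplication by $f$ embeds $\mathcal V$ in $1_{E^r}V$. So (10) and min–max give $\dim\mathcal V\le\sum_{i\le k+C}\tilde w_i(E^r)$. Repeat the argument for $-D$. Since $\eta$ is arbitrary, (8) follows.

**The exact metric.** We use two-point summands, as in [CI]. Choose a sequence of pairs $\xi_i\ne\xi_i'$ that is dense among all such pairs, and put $d_i=d(\xi_i,\xi_i')$. On $\mathbb C^2$, with $f$ acting by its values at these two points, take
$$D_i=2^i+d_i^{-1}\begin{pmatrix}1&1\\1&1\end{pmatrix}.$$
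The sum $D'=\bigoplus D_i$ is positive, so its class is zero. It satisfies $\|[D',f]\|=\mathrm{Lip}(f)$ and $N_{D'}(2^k)=O(k)$. Add $D'$ to $D$ as a direct summand; if $j=0$, add $D'\otimes\sigma_1$ instead. ∎

## 7. Proofs of Theorems A, B and C

**Theorem A.** Part 1 follows from Corollary 4.2. Part 2 follows from Propositions 5.3, 6.1 and 6.2. The term $Ck$ is absorbed because $\nu_i(X)\ge1$.

For the equivalences, note that $D$ is $p$-summable exactly when $\sum_k2^{-kp}N_D(2^k)<\infty$. Also $\sum_k2^{-kp}\nu_k(X)<\infty$ when $p$ exceeds the upper box dimension. ∎

**Theorem C.** The implication (1)⇒(2) follows from Propositions 3.2(2), 6.1 and 6.2.

The converse is standard (compare [SWW]). After a finite-rank perturbation, $D$ is invertible. Formula (9) and the Cauchy–Schwarz inequality then give $[\operatorname{sgn}D,f]=|D|^{-1/2}B|D|^{-1/2}$ with $B$ bounded. This operator lies in $\mathcal L^{p,\infty}$. ∎

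**Theorem B.** Even boundedness is preserved by sums and by taking partial sums $\sum_{i\le k}m_i$. It passes from $b$ to $a$ when $a\preceq b$, because $\mu(E^r)\to\mu(E)$ for closed $E$. By Ahlfors regularity, $\nu_k(E)\le C2^{kQ}\mu(E^{2^{-k}})$, so $\nu$ is evenly bounded.

For a triple with $N_D(\lambda)=O(\lambda^Q)$, define measures
$$a_k(f)=\operatorname{Tr}\big(f|D|^{-Q}1_{(2^{k-1},2^k]}(|D|)\big).$$
They have bounded mass, and $2^{kQ}a_k\asymp e_k-e_{k-1}$. The measure condition for a geometric triple says that the Cesàro means of $(a_k)$ converge weakly to a positive multiple of $\mu$.

Suppose the triple is geometric. Then the averages of $a_k$ over $(K,\theta K]$ converge to that same multiple, for every $\theta>1$. So $e$ is evenly bounded. Corollary 4.2 gives a cycle with evenly bounded mass.

Conversely, suppose $m$ is evenly bounded. Take the triple given by Propositions 5.3, 6.1 and 6.2. Then $\tilde w$ is evenly bounded, so (7) gives $N_D(\lambda)=O(\lambda^Q)$. By (8), letting $r\to0$, the sequence $(2^{kQ}a_k)$ is evenly bounded. Thus, for a fixed $C$ and every $\theta$, all weak limit points of the averages of $a_k$ over $(K,\theta K]$ lie in the compact set
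$$\mathcal M=\{\sigma:0\le\sigma\le C\mu\}.$$

Let $\theta$ decrease to $1$ sufficiently slowly. We obtain integers $K_1<K_2<\cdots$ with $K_{i+1}/K_i\to1$, and measures $\sigma_i\in\mathcal M$, with the following property: the average of $a_k$ over $(K_i,K_{i+1}]$, minus $\sigma_i$, tends weakly to zero.

For $k\in(K_i,K_{i+1}]$ put $a_k'=(C+1)\mu-\sigma_i\ge0$. Choose finite sums $n_k$ of unit point masses such that $2^{-kQ}n_k-a_k'\to0$ weakly. For each unit mass in $n_k$, add to the triple a one-dimensional summand at that point, with eigenvalue $2^k$. If $j=0$, approximate $a_k'/2$ instead and use the summands $2^k\begin{pmatrix}0&1\\1&0\end{pmatrix}$.

These summands commute with $C(X)$ and are invertible. So they change neither the class nor the metric, and the bound $N_D(\lambda)=O(\lambda^Q)$ persists. The new Cesàro means converge to $(C+1)\mu$.

The subgroup assertion follows by adding cycles. If $x$ has zero index pairing, the zero cycle represents $\operatorname{ch}x$. ∎

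**Remark.** The restriction on $p$ in Theorem A cannot simply be dropped. Suppose an odd class on a closed Riemannian manifold has a $p$-summable compatible triple with $p<1$. Propositions 3.2 and 6.1 give a band operator $T$ with $\sum_{T_{vv'}\ne0}d(\xi_v,\xi_{v'})<\infty$. So almost every metric sphere about a given point separates only finitely many of these pairs.

We can therefore partition the manifold into finitely many small sets whose indicator functions commute with $T$ modulo finite rank. The class is then a sum of classes coming from contractible sets, and so it is zero. But the nonzero element of $K_1(\mathbb{RP}^2)=\mathbb Z/2$ has zero Chern character.

## 8. Proofs of Theorems D and E

For $X\subset\mathbb C$, the group $\check H^1(X;\mathbb R)$ is spanned by the forms $d\arg(z-y)$ with $y\notin X$. So a multiscale $1$-cycle represents $\operatorname{ch}x$ exactly when the winding number of $z_k$ about $y$ equals $\langle x,[z-y]\rangle$ whenever $\operatorname{dist}(y,X)>C2^{-k}$.

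**Theorem D.** The geodesic metric is bi-Lipschitz to the Euclidean one. We first show that $J$ is the least possible mass, up to $\preceq$.

*Every cycle for $\operatorname{ch}x$ satisfies $J\preceq m$.* Let $\xi$ be a vertex of a hole $h$ of level at most $k$. Both $h$ and $h'$ contain points within $C2^{-k}$ of $\xi$ and at distance at least $2^{-k}/C$ from $X$.

For a fixed large $k_0$, the winding numbers of $z_{k+k_0}$ about two such points are $f(h)$ and $f(h')$. Their difference is the intersection number of $z_{k+k_0}$ with a generic segment joining the points. Hence
$$|f(h)-f(h')|\le m_{k+k_0}\big(B(\xi,C2^{-k})\big).$$
These balls have bounded overlap, which proves the claim.

*Some cycle satisfies $m\preceq J$.* Call the $3^k$ solid triangles remaining at stage $k$ the cells of level $k$. Each side of a cell borders a single complementary component. Define $g_k=f$ outside these cells. On each cell, let $g_k$ be the value of $f$ on the component bordering its bottom side.

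Let $z_k=\partial g_k$, a chain on the sides of the cells, with winding function $g_k$. The function $g_k-g_{k+1}$ is a $2$-chain on the four subtriangles of each cell. Adding the flat triangles that bisect the edges of $z_k$ gives $b_k$.

Every coefficient associated with a cell is a difference of values of $f$, taken among its central hole and the three components bordering it. It is therefore bounded by the $J_{k+1}$-mass of the three vertices of that hole. So $m\preceq J$.

Theorem B now gives the criterion for geometric triples. If $f$ is bounded, then $J\preceq\nu$, so the criterion holds.

By Theorem A, $p$-summability is equivalent to $\sum_k2^{-kp}J_k(X)<\infty$. Each hole of level $m\ge2$ has a vertex on the boundary of its parent hole of level $m-1$, and each hole has three children. Also, the boundary of a hole of level $m\le k$ contains $3\cdot2^{k-m}$ of the points used in $J_k$. Hence, with $s_0=0$,
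$$s_m\le3s_{m-1}+J_m(X),\qquad J_k(X)\le3\sum_{m\le k}2^{k-m}s_m .$$
For $2^p>3$, the series $\sum2^{-kp}J_k(X)$ and $\sum2^{-mp}s_m$ therefore converge together. If they converge for all such $p$, then $\limsup s_m^{1/m}\le3$. This is the conjecture. ∎

**Theorem E(1).** The set $X$ has measure zero, so $g$ is defined almost everywhere. Membership in $W^{2-p,1}$ means that $g\in L^1$ and
$$I=\iint|g(y)-g(y')|\,|y-y'|^{p-4}\,dy\,dy'<\infty .$$
We compare this with the criterion of Theorem A.

Suppose $\sum2^{-kp}m_k(X)<\infty$, and let $g_k$ be the winding function of $z_k$. Its total variation is at most $C2^{-k}m_k(X)$. Also $\|g_k-g_{k+1}\|_1\le C4^{-k}m_k(X)$, and $g_k\to g$ off $X$. So $g\in L^1$, and
$$\|g(\cdot+h)-g\|_1\le C\sum_{i\ge k}4^{-i}m_i(X)\qquad(|h|\le2^{-k}).$$
Multiply by $2^{k(2-p)}$ and sum over $k$. Since $p<2$, this gives $I<\infty$.

Conversely, suppose $g\in W^{2-p,1}$. Let $\varphi_t$ be a mollifier supported in the disc of radius $t$. Let $\omega=d(g*\varphi_t)$, with the differential taken in $(y,t)$. It is supported in $\Gamma$, because $g$ is locally constant off $X$. By Stokes' theorem, its class in Lemma 4.1 is $\pm\operatorname{ch}x$.

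The derivatives of $\varphi_t$ have mean zero, so
$$t\,|\omega(y,t)|\le Ct^{-4}\iint_{B(y,t)^2}|g(y')-g(y'')|\,dy'\,dy''.$$
Lemma 4.1 gives a cycle with
$$m_k(X)\le C2^{4k}\iint_{|y-y'|\le C2^{-k}}|g(y)-g(y')|\,dy\,dy'$$
for large $k$. Since $I<\infty$, the series $\sum2^{-kp}m_k(X)$ converges. ∎

**Theorem E(2).** We use the following standard facts [NSW, Be]. Let $X_1,\dots,X_N$ be a local frame adapted to the bracket filtration, with weights $\omega_1,\dots,\omega_N$, and let $Q=\sum\omega_a$. Balls of radius $r$ have smooth volume comparable to $r^Q$. Dilated bump functions in exponential coordinates give partitions of unity $(\phi_{k,i})_i$. They are subordinate to boundedly overlapping balls of radius $C2^{-k}$ and satisfy $|X_a\phi_{k,i}|\le C2^{k\omega_a}$.

Let $\omega$ be a smooth closed form, twisted by the orientation bundle, that is Poincaré dual to a component of $\operatorname{ch}x$. On $X\times[0,\infty)$ use the partition of unity $\phi_{k,i}(\xi)\,(1-|s-k|)_+$. Attach to each function the centre of its ball. Apply the formulas (5) on the slices $s=k$ and the slabs $k\le s\le k+1$. By Stokes' theorem and the Čech–de Rham isomorphism, they define a multiscale cycle for that component.

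In each term of a wedge product of differentials, every $X_a$ occurs at most once. So each integrand is $O(2^{kQ})$ and is supported in a set of volume $O(2^{-kQ})$. All coefficients are therefore bounded, and $m\preceq\nu$. Theorem B applies. ∎
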